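# RELATIVE DIMENSIONS OF PROJECTIONS FOR ARBITRARY SUBFACTORS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT** To any inclusion $N\subset M$ of II$_1$ factors we attach a function $D$ on $[0,1]$ which is unchanged by amplification. We show that a scalar $\alpha$ is a limit of conditional expectations of projections if and only if $D(\alpha)\le0$, and that it is the expectation of a projection if $D(\alpha)<0$. This answers Popa's question on the invariance of the relative dimension set under amplification, except at the zeros of $D$, without assuming extremality or finite index. For finite index we also show that the set of limits is determined by the standard invariant.

## 1. INTRODUCTION

Let $N\subset M$ be II$_1$ factors, with trace $\tau$ and trace preserving conditional expectation $E:M\to N$. Popa [10] introduced the relative dimension set
$$\Lambda(M,N)=\{\alpha\in[0,1]: E(p)=\alpha1\text{ for some projection }p\in M\}.$$
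He asked whether $\Lambda(qMq,qNq)=\Lambda(M,N)$ for every nonzero projection $q\in N$ [10, Problem 5.4.1], and later whether the set depends only on the standard invariant (see [5, §1]).

Cáceres [5] has recently completed the calculation of $\Lambda(M,N)$ for extremal inclusions of finite index, where it depends only on the index. Bisch and Cáceres [3] show that it is $[0,1]$ in uniform infinite index. Outside these two classes it is not a function of the index, and [5] leaves Problem 5.4.1 open there. The proof in [5] counts dimensions with a trace on the symmetric enveloping algebra, and this is where extremality is needed.

Here we treat all inclusions. Write $\Lambda_{\rm ap}(M,N)$ for the set of $\alpha$ with $\inf_p\|E(p)-\alpha\|_2=0$. We define a function $D$, visibly invariant under amplification, whose sign decides membership of $\Lambda_{\rm ap}(M,N)$ everywhere, and membership of $\Lambda(M,N)$ wherever $D\ne0$. In the last section we show that $\Lambda_{\rm ap}$ depends only on the standard invariant when the index is finite. Thus both questions have positive answers for $\Lambda_{\rm ap}$. For $\Lambda$ itself the result falls short of a complete solution: when $D(\alpha)=0$, I do not know whether the approximate solutions can always be replaced by an exact one.

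The function $D$ is built from the subspaces $rMs$ on which $E$ is bounded below. These were used by Cáceres, and §6 adapts his variational argument to produce such a subspace when there is no solution. The main new step is the converse, that one such subspace gives an inequality satisfied by *every* projection of $M$. In finite dimensions this corresponds to Schofield's theorem on subrepresentations of a general quiver representation [12], and to the necessity of the Horn inequalities [8], proved for all finite factors in [2]. The usual proofs use the implicit function theorem or algebraic geometry. We instead follow an analytic martingale, discarding pieces of small rank whenever a norm becomes too large. A determinant inequality, modelled on Arveson's form of Jensen's inequality [1], then carries the conclusion to an arbitrary projection. The functional we use is the analogue of that of Kempf and Ness [7].

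The trace of the support of $x$ is written ${\rm rk}(x)$. No separability is assumed.

## 2. Rigid rectangles

Take any inclusion $N\subset M$ of II$_1$ factors, and extend $E$ entrywise to matrices.

**Definition 2.1.** A *rectangle* $(e,f,r,s)$ consists of nonzero projections $e,f\in M_k(N)$ and projections $r\le e$, $s\le f$ in $M_k(M)$, for some $k$. Its *densities* are $\rho=\tau(r)/\tau(e)$ and $\sigma=\tau(s)/\tau(f)$. It is *rigid* if there is a $\gamma>0$ with
$$\|E(x)\|_2\ge\gamma\|x\|_2\qquad\text{for all }x\in rM_k(M)s.$$
Taking the supremum over all rigid rectangles, we set
$$D(\alpha)=\sup\ \min\{\rho-\alpha,\ \sigma-(1-\alpha)\}.$$

**Proposition 2.2.** *The function $D$ is 1-Lipschitz, and is the same for $N\subset M$ and $qNq\subset qMq$, where $q\in N$ is any nonzero projection.*

**Proof** It is a supremum of 1-Lipschitz functions. Each of the two inclusions is a corner of a matrix amplification of the other, and neither rigidity nor the densities depend on the normalisation of the trace. □

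**Example 2.3.** Let $z\in N'\cap M$ be a projection with $d_z=[zMz:Nz]$ finite, and let $r\in zMz$ be a Jones projection for a downward basic construction [9]. Then $rMz=rN$ and $E(rn)=\tau(r)n$ for $n\in N$, so $(1,1,r,z)$ is rigid. Hence $D(\alpha)>0$ for $1-\tau(z)<\alpha<\tau(z)/d_z$. For $z=1$ this is the gap given by the Pimsner–Popa inequality. For $d_z=1$ it includes Popa's gap for locally trivial inclusions [10].

**Example 2.4.** For an extremal inclusion of index $d<\infty$, Cáceres [5] proves that rigid rectangles satisfy $\rho\sigma\le1/d$. Hence $D(\alpha)<0$ when $\alpha(1-\alpha)>1/d$.

**Theorem 2.5.** *For every inclusion of II$_1$ factors,*
$$\{\alpha:D(\alpha)<0\}\ \subset\ \Lambda(M,N)\ \subset\ \Lambda_{\rm ap}(M,N)\ =\ \{\alpha:D(\alpha)\le0\}.$$

**Proof** Combine Propositions 5.2 and 6.2 below. □

**Corollary 2.6.** *For every nonzero projection $q\in N$ we have $\Lambda_{\rm ap}(qMq,qNq)=\Lambda_{\rm ap}(M,N)$, and the sets $\Lambda(qMq,qNq)$ and $\Lambda(M,N)$ agree outside the zero set of $D$. Also $\Lambda_{\rm ap}(M\bar\otimes Q,N\bar\otimes Q)=\Lambda_{\rm ap}(M,N)$ for every II$_1$ factor $Q$.*

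**Proof** The first statement follows from (2.2). For the second, tensoring with $1\in Q$ preserves both approximate solutions and rigid rectangles. □

## 3. A determinant inequality

We use the following properties of the Fuglede–Kadison determinant [6]. On the invertible elements of a finite von Neumann algebra, $\tau(\log x^*x)$ is additive under products. For a triangular matrix with invertible diagonal it is the sum of the values on the diagonal entries, using the unnormalised matrix trace. Also $\tau(\log a)$ is increasing in $a>0$.

Fix a projection $p\in M$. A *frame* is an $x\in Mp$ with $x^*x$ invertible in $pMp$. For positive invertible $g\in N$ put
$$\Psi(x,g)=\tau(\log x^*gx)-\tau(p)\,\tau(\log g),$$
where the first logarithm is taken in $pMp$.

**Proposition 3.1.** *If $x^*x=p$ and $xx^*=p'$, then*
$$\Psi(x,g)\ge-\|E(p')-\tau(p)\|_1\,\|\log g\|.$$

**Proof** By operator concavity, $\log(x^*gx)\ge x^*(\log g)x$. As $\log g\in N$, this gives $\Psi(x,g)\ge\tau\big((E(p')-\tau(p))\log g\big)$. □

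**Proposition 3.2.** *Suppose that $x_0$ is a frame, and that $x(z)=x_0+zx_1$ is a frame for all $|z|=1$. For each $C>1$ there is a constant $K_C$ with the following property. Given $n\ge2$, and elements $g(z)\in N$ with $C^{-1}\le g(z)\le C$ for $z^n=1$, there is a $g\in N$ with $C^{-1}\le g\le C$ and*
$$\Psi(x_0,g)\le\frac1n\sum_{z^n=1}\Psi(x(z),g(z))+\frac{K_C}n .$$

**Proof** Let $S$ be the cyclic shift $\delta_j\mapsto\delta_{j+1}$ on $\mathbb C^n$, with spectral projections $P_z$. Put
$$G=\sum_zP_z\otimes g(z),\qquad X=1\otimes x_0+S\otimes x_1.$$
Writing ${\rm Tr}$ for the unnormalised trace, we have
$${\rm Tr}\log X^*GX=\sum_z\tau\big(\log x(z)^*g(z)x(z)\big).$$

Complete squares, starting from the last coordinate. This gives $G=U^*\Delta U$, where $U\in M_n(N)$ is lower triangular with ones on the diagonal, and $\Delta={\rm diag}(g_0,\dots,g_{n-1})$. Compressions and Schur complements preserve the bounds on $G$, so $C^{-1}\le g_i\le C$. Also
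$$\sum_i\tau(\log g_i)=\sum_z\tau(\log g(z)).\tag1$$

Let $Y$ consist of the first $n-1$ columns of $X$. Column $j$ of $\Delta^{1/2}UY$ vanishes above row $j$, and its entry in row $j$ is $g_j^{1/2}x_0$. Take the polar decomposition $g_j^{1/2}x_0=y_jt_j$. Multiply row $j$ by $y_j^*$ for $j\le n-2$, and delete the last row. This is left multiplication by a contraction, and it leaves a triangular matrix over $pMp$ with diagonal entries $t_j$. Therefore
$${\rm Tr}\log Y^*GY\ \ge\ \sum_{j=0}^{n-2}\tau(\log x_0^*g_jx_0).$$

The difference ${\rm Tr}\log X^*GX-{\rm Tr}\log Y^*GY$ is $\tau(\log a)$ for a single Schur complement $a\in pMp$. It is bounded independently of $n$, and so is the missing term $j=n-1$. Using (1) we get
$$\sum_j\Psi(x_0,g_j)\le\sum_z\Psi(x(z),g(z))+K_C,$$
and we take $g$ to be the $g_j$ giving the smallest term. □

## 4. A random walk

Take a rigid rectangle $(e,f,r,s)$ in $N\subset M$ with $e+f=1$, and set $p=r+(f-s)$. Fix $Z\in Mp$ with $\|Z\|\le1$. For $\zeta\in\mathbb C$, $w\in fNe$ and $v\in(f-s)Mr$ define
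$$x_\zeta=p+\zeta Z,\qquad R(\zeta,w,v)=(f-w)\,x_\zeta\,(r-v)\ \in fMr.$$
Then $R(0,0,0)=0$. The equation $R=0$ says that $x_\zeta$ maps the range of $r-v$ into the range of $e+w$. We shall solve it approximately for most $\zeta$ on a small circle.

**Lemma 4.1.** *There are constants $0<c\le\frac12$ and $K$, depending only on the rectangle, with the following property. Suppose that $|\zeta|,\|w\|,\|v\|\le c$ and $\eta,h_0>0$. Then there are $h\in(0,h_0]$, $w'\in fNe$ and $v'\in(f-s)Mr$ with $\|w'\|_2^2+\|v'\|_2^2\le K$ and*
$$\|R(\zeta+t,w+tw',v+tv')-R(\zeta,w,v)\|_2<\eta h\qquad\text{for all }|t|=h.\tag2$$

**Proof** The difference in (2) is a cubic polynomial in $t$ without constant term. Its linear coefficient is $(f-w)Z(r-v)-L(w',v')$, where
$$L(w',v')=w'x_\zeta(r-v)+(f-w)x_\zeta v'.$$

At the origin $L(w',v')=w'r+v'$. Taking adjoints in the definition of rigidity shows that $E:sL^2(M)r\to fL^2(N)e$ is bounded below. Its Hilbert space adjoint $w'\mapsto sw'r$ is therefore onto. Given $y\in fL^2(M)r$, solve $sw'r=sy$ and put $v'=(f-s)(y-w'r)$. Thus $L$, extended to the $L^2$ spaces, has a bounded right inverse at the origin.

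Now $L$ depends continuously on $(\zeta,w,v)$ in operator norm. For small $c$ it therefore has right inverses with a common bound. By density we can choose bounded $w',v'$, with $L^2$ norms bounded independently of $\eta$, for which the linear coefficient has $L^2$ norm less than $\eta/2$. Then (2) holds for small enough $h$. □

Call $(\zeta,w,v)$ a *position* if $|\zeta|,\|w\|,\|v\|\le c$, and call $(h,w',v')$ as in the lemma a *move* at that position. The lemma gives no lower bound for $h$.

**Definition 4.2.** For $\eta>0$ and $|\zeta|\le c$ let
$$u_\eta(\zeta)=\inf\big\{\eta^{-2}\|R_1\|_2^2+c^2\,{\rm rk}(R_2)\big\},$$
the infimum being over all positions $(\zeta,w,v)$ and all decompositions $R(\zeta,w,v)=R_1+R_2$ in $fMr$.

A change in $\zeta$ can be absorbed into $R_1$, so $\sqrt{u_\eta}$ is Lipschitz, and $u_\eta$ is continuous.

**Proposition 4.3.** *For $0<\epsilon<c$ and every $\eta>0$, the mean of $u_\eta$ over the circle $|\zeta|=\epsilon$ is at most $(K+1)\epsilon^2$.*

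**Proof** Fix $m\ge4$ and $0<h_0<c-\epsilon$. We define a random sequence of positions starting at $(0,0,0)$, and stop as soon as $|\zeta|\ge\epsilon$.

At each step choose a move whose $h$ is at least half the supremum of the possible values. Choose an $m$th root of unity $\xi$ uniformly at random, and add $h\xi(1,w',v')$ to the position. Call the result $(\tilde\zeta,\tilde w,\tilde v)$. The next position is
$$\big(\tilde\zeta,\ \tilde w\,1_{[0,c]}(|\tilde w|),\ \tilde v\,1_{[0,c]}(|\tilde v|)\big).$$
There are only countably many finite histories, so the choices raise no question of measurability.

Accumulate the changes in $R$ due to the moves in $R_1$, and those due to the truncations in $R_2$. Let $J$ be the sum of the ranks of all the pieces removed from $w$ and $v$, so that ${\rm rk}(R_2)\le J$. Put
$$Q=\eta^{-2}\|R_1\|_2^2+c^2J+\|w\|_2^2+\|v\|_2^2 .$$
Removing a piece of rank $j$ lowers $\|w\|_2^2+\|v\|_2^2$ by at least $c^2j$, so truncation does not increase $Q$. In a move, the increments of $w$, $v$ and $R_1$ have conditional mean zero, because $m\ge4$. Hence one step raises the conditional mean of $Q$ by at most $(K+1)h^2$, and raises that of $|\zeta|^2$ by exactly $h^2$. At all times, therefore,
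$$\mathbb E\sum h^2\le(\epsilon+h_0)^2,\qquad\mathbb E\,Q\le(K+1)(\epsilon+h_0)^2.\tag3$$

Next we show that the walk stops almost surely. By (3) the Hilbert space valued martingale $\sum h\xi(1,w',v')$ converges almost surely, and $J$ has a finite limit almost surely. So the difference of two late values of $w$ has the form $y_1+y_2$, with $\|y_1\|_2$ and ${\rm rk}(y_2)$ small. This difference has operator norm at most $2c$. Cutting by the support of $y_2$ shows that its $L^2$ norm is at most $\|y_1\|_2+2c\,{\rm rk}(y_2)^{1/2}$. The same holds for $v$, so the positions converge in $L^2$ to a position.

Choose a move at this limit. Multiplication is $L^2$ continuous on bounded sets and (2) is strict, so this is also a move at all late positions. If the walk never stopped, its step sizes would then be bounded away from zero. By (3) this has probability zero.

Let $\zeta_*$ be the final value of $\zeta$. By (3) and Fatou's lemma,
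$$\mathbb E\,u_\eta(\zeta_*)\le(K+1)(\epsilon+h_0)^2.$$
Also $\epsilon\le|\zeta_*|\le\epsilon+h_0$. For $0<k<m$ the process $\zeta^k$ is a bounded martingale, so $\mathbb E\,\zeta_*^k=0$. As $m\to\infty$ and $h_0\to0$, the law of $\zeta_*$ therefore tends weakly to the uniform measure on $|\zeta|=\epsilon$. The continuity of $u_\eta$ finishes the proof. □

## 5. An obstruction

We now combine the last two sections. The essential point is that the bound in (4.3) does not depend on $\eta$.

**Proposition 5.1.** *Let $(e,f,r,s)$ be a rigid rectangle in $N\subset M$ with $e+f=1$, and put $\alpha=\tau(r)+\tau(f)-\tau(s)$. Then every projection $p'\in M$ of trace $\alpha$ satisfies*
$$\|E(p')-\alpha\|_1\ \ge\ \tau(r)-\alpha\,\tau(e).$$

**Proof** Use the notation of §4, with $Z^*Z=p$ and $ZZ^*=p'$. Fix $0<\epsilon<c$ and $0<\eta<1$, and write $\mu=\tau(r)-\alpha\tau(e)$.

For $|z|=1$ put $\zeta=\epsilon\bar z$, and choose $w,v,R_1,R_2$ within $\epsilon^2$ of the infimum $u_\eta(\zeta)$. Define
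$$g(z)=(1-w)^*(\eta^2e+f)(1-w)\in N,\qquad y=(\eta e+f)(1-w)\,x_\zeta\,(p-v).$$
Since $w^2=v^2=0$, we have $\eta^2/4\le g(z)\le4$, and
$$\tau(\log g(z))=\tau(e)\log\eta^2,\qquad\tau\big(\log x_\zeta^*g(z)x_\zeta\big)=\tau(\log y^*y).$$

Let $r'$ be $r$ minus the right support of $R_2$. From $yr=\eta\,e\,x_\zeta(r-v)+R_1+R_2$ we get
$$\eta^{-2}\|yr'\|_2^2\le11+2\eta^{-2}\|R_1\|_2^2.$$
Also $\|y\|^2\le12$. Put $b=\eta^2r'+(p-r')$, and apply $\log t\le t$ to $b^{-1/2}y^*yb^{-1/2}$. This gives
$$\tau(\log y^*y)\le\tau(r')\log\eta^2+23+2\eta^{-2}\|R_1\|_2^2 ,$$
and so
$$\Psi(x_\zeta,g(z))\le-\big(\mu-{\rm rk}(R_2)\big)\log\eta^{-2}+23+2\eta^{-2}\|R_1\|_2^2.\tag4$$

Apply (3.2) to $x(z)=zx_\zeta=\epsilon Z+zp$, with $C=4\eta^{-2}$. Bound the left hand side from below by (3.1), and the right hand side from above by (4). Letting $n\to\infty$ and using (4.3), we obtain
$$\alpha\log\epsilon^2-\|E(p')-\alpha\|_1\log(4\eta^{-2})\ \le\ -\Big(\mu-\frac{(K+2)\epsilon^2}{c^2}\Big)\log\eta^{-2}+23+2(K+2)\epsilon^2 .$$
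Divide by $\log\eta^{-2}$, let $\eta\to0$, and then let $\epsilon\to0$. □

**Proposition 5.2.** *If $D(\alpha)>0$ then $\alpha\notin\Lambda_{\rm ap}(M,N)$.*

**Proof** Take a rigid rectangle with $1-\sigma<\alpha<\rho$, and choose $\theta\in(0,1)$ with $\theta\rho+(1-\theta)(1-\sigma)=\alpha$.

For large $n$, use partial isometries over $N$ to place mutually orthogonal copies of $e$ and $f$ in $M_n(N)$. We can arrange that their sums $e_n$ and $f_n$ have normalised traces tending to $\theta$ and $1-\theta$. Let $r_n$ and $s_n$ be the corresponding sums of copies of $r$ and $s$. Rigidity can be checked one block at a time, so $(e_n,f_n,r_n,s_n)$ is rigid.

Apply (5.1) in the corner given by $q_n=e_n+f_n$. The trace $\alpha_n$ occurring there tends to $\alpha$, and the lower bound tends to $\theta(\rho-\alpha)$. Given a projection $p'\in M$, enlarge or shrink $(1\otimes p')\wedge q_n$ to a projection in that corner of trace $\alpha_n$. In $L^1$ norm it differs from $1\otimes p'$ by at most $|\tau(p')-\alpha|+o(1)$. In the limit,
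$$2\|E(p')-\alpha\|_1\ \ge\ \|E(p')-\alpha\|_1+|\tau(p')-\alpha|\ \ge\ \theta(\rho-\alpha)>0.\qquad\square$$

## 6. A variational construction

Take $\alpha\in[0,1]\setminus\Lambda(M,N)$, and let $\delta_0\ge0$ be the infimum of $\|E(p)-\alpha\|_2$ over the projections of trace $\alpha$. The next lemma is from [5]. We include its proof to show that no hypothesis on the inclusion is needed.

**Lemma 6.1.** *For every $\eta>0$ there are a projection $p$ of trace $\alpha$ and a self-adjoint $b\in M$ commuting with $p$, with the following properties. Writing $a=E(p)$ and $\delta=\|a-\alpha\|_2>0$, we have $\|a-b\|\le4\eta\delta^{3/2}$ and*
$$\|E(x)\|_2^2\ge\tau(bxx^*)-\tau(bx^*x)\qquad\text{for all }x\in pM(1-p).\tag5$$

**Proof** The projections of trace $\alpha$ form a complete space for the $L^2$ metric. Put $F(q)=\|E(q)-\alpha\|_2^2$. The Borwein–Preiss principle [4, Theorem 2.5.2] gives points $p_i$ of this space such that
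$$F(q)^{1/4}+\eta\sum_{i\ge1}2^{-i}\|q-p_i\|_2^2$$
attains its minimum, at $p$ say. Up to a constant this function is $F(q)^{1/4}-2\tau(hq)$, where $0\le h\le\eta$. Put $b=a-4\delta^{3/2}h$.

Along $p(t)=e^{tA}pe^{-tA}$, with $A^*=-A$, we have $\dot F=2\tau(a\dot p)$ and $\ddot F=2\|E(\dot p)\|_2^2+2\tau(a\ddot p)$. The first order condition is $\tau(b[A,p])=0$ for all $A$, so $b$ commutes with $p$. As the fourth root is concave, the second order condition gives
$$\|E(\dot p)\|_2^2+\tau(b\ddot p)\ge0.$$
For $A=x^*-x$ we have $\dot p=x+x^*$ and $\ddot p=2(x^*x-xx^*)$. Adding the inequalities for $x$ and $ix$ gives (5). □

**Proposition 6.2.** *If $\alpha\notin\Lambda(M,N)$ then $D(\alpha)\ge\delta_0^2/2$. In particular $D(\alpha)\ge0$, and $D(\alpha)>0$ if $\alpha\notin\Lambda_{\rm ap}(M,N)$.*

**Proof** Fix $0<\epsilon<1$, apply (6.1) with $\eta=\epsilon^2/8$, and put $\ell=\epsilon\delta$. Define
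$$e_t=1_{(t,\infty)}(a),\qquad r_t=p\,1_{(t+\ell,\infty)}(b),$$
$$f_t=1_{(-\infty,t)}(a),\qquad s_t=(1-p)\,1_{(-\infty,t-\ell)}(b).$$
The standard estimate for spectral projections separated by a gap $\ell$ bounds both $\|(1-e_t)r_t\|$ and $\|(1-f_t)s_t\|$ by $\|a-b\|/\ell$. This is at most $\epsilon\sqrt\delta/2<1$. So the range projections $r_t'$ of $e_tr_t$ and $s_t'$ of $f_ts_t$ have the same traces as $r_t$ and $s_t$.

Suppose that $t\ge t'$. Every element of $r'_tMs'_{t'}$ has the form $x'=e_txf_{t'}$ with $x\in r_tMs_{t'}$. We have $\|x'\|_2\le\|x\|_2$ and $\|x'-x\|_2\le\epsilon\sqrt\delta\,\|x\|_2$. By (5), $\|E(x)\|_2\ge\sqrt{2\epsilon\delta}\,\|x\|_2$. Since $\sqrt{2\epsilon}>\epsilon$, the rectangle $(e_t,f_{t'},r'_t,s'_{t'})$ is rigid whenever $e_t$ and $f_{t'}$ are nonzero.

It remains to choose $t$ and $t'$. Take $t_0\in[0,1]$ with $\|(a-t_0)_+\|_2=\|(t_0-a)_+\|_2$, and call this number $H$. Then $2H^2=\|a-t_0\|_2^2\ge\delta^2$. Put $\phi(t)=(t-t_0)_+^2$, and let $X,Y$ be independent random variables with the distribution of $a$. As $\phi$ is increasing,
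$$\tau(\phi(a)a)-\alpha H^2=\tfrac12\,\mathbb E\big[(\phi(X)-\phi(Y))(X-Y)\big]\ \ge\ H^2\,\tau((t_0-a)_+)\ \ge\ H^4.$$
Thus $\|(a-t_0)_+p\|_2^2=\tau(\phi(a)a)\ge(\alpha+H^2)H^2$.

Taking positive parts is contractive in $L^2$, and $\|a-b\|+\ell\le2\epsilon\delta\le3\epsilon H$. Hence
$$\|(b-t_0-\ell)_+p\|_2\ \ge\ \Big(\sqrt{\alpha+\delta_0^2/2}-3\epsilon\Big)H.$$
On the other hand,
$$\int_0^\infty2t\,\tau(r_{t_0+t})\,dt=\|(b-t_0-\ell)_+p\|_2^2,\qquad\int_0^\infty2t\,\tau(e_{t_0+t})\,dt=H^2.$$
So for some $t\ge t_0$ with $e_t\ne0$, the density $\rho=\tau(r_t)/\tau(e_t)$ satisfies
$$\sqrt\rho\ge\sqrt{\alpha+\delta_0^2/2}-3\epsilon.$$
The same argument for $1-p$ gives $t'\le t_0$ with $\sqrt\sigma\ge\sqrt{1-\alpha+\delta_0^2/2}-3\epsilon$. Now let $\epsilon\to0$. □

## 7. The standard invariant

Take $N\subset M$ of finite index $\lambda^{-1}$, not necessarily extremal, and $0<\alpha<1$. Let $M\subset M_1\subset\cdots\subset M_\infty$ be the Jones tower. From now on $e_1,e_2,\dots$ denote its Jones projections, with $e_1$ implementing $E$. Put $B=M'\cap M_\infty$ and $\mathcal C=N'\cap M_\infty$, and fix a free ultrafilter $\omega$.

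**Definition 7.1.** A projection $q\in M^\omega$ of trace $\alpha$ is *generic* if
$$\tau\big(x_0(q-\alpha)x_1\cdots(q-\alpha)x_k\big)=0$$
whenever $k\ge1$, all the $x_i$ are in $\mathcal C$, and $E_B(x_i)=0$ for $0<i<k$. Write $A(q)$ for the smallest unital $C^*$-subalgebra of $M^\omega$ which contains $q$ and is invariant under $E$.

**Lemma 7.2.** *For generic $q$, the system $(A(q),\tau,E,q)$ is determined up to isomorphism by $\alpha$ and the standard invariant.*

**Proof** First consider the trace of a word in $q$ and the $e_i$. Write $q=\alpha+(q-\alpha)$, and split each factor $x$ between two occurrences of $q$ into $E_B(x)$ and $x-E_B(x)$. The first part commutes with $q$, and allows two occurrences to be merged. By (7.1) and induction on the number of occurrences, the trace is determined by $\alpha$ and the standard invariant.

Put $f_k=e_2e_4\cdots e_{2k}$, and let $x$ be an expression formed from $q$ by linear combinations, products and $E$. We claim that, for large $k$, $xf_k$ is a polynomial in $q$ and the $e_i$ depending only on the expression, $k$ and $\lambda$.

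Sums and products cause no difficulty, as $f_k$ commutes with $M^\omega$. Suppose that the claim holds for $x$. Apply the relation $e_{i+2}e_{i+1}e_ie_{i+1}e_{i+2}=\lambda^2e_{i+2}$ successively for $i=2k,2k-2,\dots,2$. This shows that $xe_4e_6\cdots e_{2k+2}$ is such a polynomial, and then so is
$$e_2e_1\,(xe_4e_6\cdots e_{2k+2})\,e_1e_2=\lambda E(x)f_{k+1}.$$
This proves the claim. Since $\tau(xf_k)=\lambda^k\tau(x)$, the traces of all expressions are determined. The trace is faithful, so their norms are determined too. □

For generic $q$ put $q_0=q$. Inductively put $m_t=E(q_t)-\alpha$ and $k_t=\exp(-m_t/4)$, and let $q_{t+1}$ be the range projection of $k_tq_t$. All of these lie in $A(q)$. By the lemma, $\kappa=\inf_t\|m_t\|_2$ depends only on $\alpha$ and the standard invariant. The existence of generic projections is shown in the next proof.

**Theorem 7.3.** *We have $\alpha\in\Lambda_{\rm ap}(M,N)$ if and only if $\kappa=0$. Hence, in finite index, $\Lambda_{\rm ap}(M,N)$ depends only on the standard invariant.*

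**Proof** If $\kappa=0$ we lift the $q_t$ to projections in $M$. For the converse it is enough to show that $\kappa^2\le2\|E(p)-\alpha\|_1$ for every projection $p\in M$ of trace $\alpha$. We use §3 for the inclusion $N^\omega\subset M^\omega$, regarding each projection as a frame on itself.

The polar decomposition of $k_tq_t$ gives
$$\Psi(q_t,k_tgk_t)=\Psi(q_{t+1},g)+\Psi(q_t,k_t^2).$$
From $\log y\le y-1$, and $e^y-1\le y+y^2$ for $|y|\le1$, we get $\Psi(q_t,k_t^2)\le-\|m_t\|_2^2/4$. So for each $T$, the element $g=(k_{T-1}\cdots k_0)^*(k_{T-1}\cdots k_0)$ satisfies
$$\|\log g\|\le T/2,\qquad\Psi(q,g)\le-T\kappa^2/4.\tag6$$

The algebras $M'\cap M_k$ are finite dimensional. So if unitaries $u_n\in M$ tend weakly to zero, then $\|E_B(xu_ny)\|_2\to0$ for all $x,y\in M_\infty$. Thus $M$ does not intertwine into $B$, and Popa's independence theorem [11, Theorem 0.1] applies. Let $\mathcal X$ be the kernel of $E_B$ in the separable algebra generated by $\mathcal C$ and $p$. The theorem gives a Haar unitary $u\in M^\omega$ such that
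$$E_{B^\omega}(x_0u^{n_1}x_1\cdots u^{n_k}x_k)=0$$
for $k\ge1$, nonzero integers $n_i$, interior factors in $\mathcal X$, and end factors in $\mathcal X\cup\{1\}$.

For $|z|=1$ let $d(z)=p+z(1-p)$. Conjugation by $d(z)$ preserves $\mathcal X$, and $p-\alpha\in\mathcal X$. It follows that the partial isometry
$$x(z)=d(z)up=pup+z(1-p)up$$
has a generic range projection. Let $g(z)$ be the corresponding element from (6).

The projections $p$ and $u^*pu$ are free and have equal traces. In $pM^\omega p$, the distribution of $|pup|^2$ therefore has no atom at zero, and has density $O(t^{-1/2})$ near zero [13, §3.6]. Hence $C_0=-\tau(\log|pup|^2)$ is finite.

Write $pup=v|pup|$ with $v$ unitary in the corner, and replace it in $x(z)$ by $x_0=v\max(|pup|,\beta)$. For fixed $T$ and small enough $\beta>0$, each $x(z)$ remains a frame and $\Psi(x(z),g(z))$ changes by at most 1. Now (3.2) with $n$ large, followed by (3.1), gives a $g$ with
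$$-C_0-\tfrac T2\|E(p)-\alpha\|_1\ \le\ \Psi(x_0,g)\ \le\ -\tfrac T4\kappa^2+2 .$$
Divide by $T$ and let $T\to\infty$. □
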